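\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb CP}
\newcommand{\OO}{\mathcal O}
\newcommand{\U}{\mathcal U}

\begin{document}

\title{Bounded Chern numbers of Moishezon and complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, the linear combinations of Chern numbers which take only finitely many values on the Moishezon structures of each closed smooth manifold.
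They are spanned by the Euler characteristics $\chi^p$ and the Pontryagin numbers.
In particular, $c_1^3$ is unbounded on the Moishezon structures of a single simply connected $6$-manifold, so that the conjectured boundedness of the Chern numbers of projective threefolds fails for smooth proper algebraic spaces.
We also solve the corresponding problem for arbitrary compact complex manifolds, which was left open by Schreieder and Tasin.
There, only the Euler number and the Pontryagin numbers survive.
\end{abstract}

\maketitle

\section{Introduction}

How much a smooth manifold knows about the Chern numbers of its complex structures is a question that goes back to F.~Hirzebruch's problem list of 1954 \cite{Hir54}.
The simplest examples come from dualization.
For a holomorphic vector bundle $E$, the projectivizations $\mathbb P(E)$ and $\mathbb P(E^\ast)$ are diffeomorphic, and S.~Schreieder \cite{Sch} showed that the Chern numbers which never distinguish them are the coefficients of an elliptic genus $\psi$.
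D.~Kotschick \cite{Kot12} answered Hirzebruch's question by proving that the only linear combinations of Chern numbers which are oriented diffeomorphism invariants of projective manifolds are those of the Euler number and the Pontryagin numbers.

This leaves open how large the indeterminacy is.
Let us call a rational linear combination of Chern numbers \emph{bounded} on a class of compact complex manifolds if it takes only finitely many values on those members of the class which have a given underlying smooth manifold.
The Euler number $c_n$ and the Pontryagin numbers are always bounded.
In the presence of a Hodge decomposition, so are the numbers $\chi^p(X)=\chi(X,\Omega^p_X)$, that is, the coefficients of the $\chi_y$-genus.
Kotschick \cite{Kot08,Kot12} asked which combinations are bounded on projective manifolds.

The first example of unboundedness is due to C.~LeBrun \cite{LeB}, who found non-K\"ahler complex structures with unbounded $c_1c_2$ on the product of $S^2$ and a K3 surface.
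Schreieder and L.~Tasin \cite{ST16} then used projective bundles over products of Dolgachev surfaces and curves to decide, in dimensions $n\geq4$, which monomial Chern numbers are bounded, both on projective and on arbitrary complex manifolds.
For linear combinations on projective manifolds they obtained the complete answer for $n=4$.
In general they bounded the dimension of the space of bounded combinations by $p(n)-p(n-1)+\lfloor (n+1)/2\rfloor$, where $p$ is the partition function.
They pointed out in \cite[Section 5]{ST16} that the problem remained open even for arbitrary complex manifolds, and even for the number $c_1^3$ in dimension three.

For projective threefolds, $c_1^3$ is conjectured to be bounded, see \cite[Problem 1]{Kot08} and \cite{ST20}.
The minimal model program has confirmed this in many cases \cite{CT,ST19,ST20}.

We solve the boundedness problem for Moishezon manifolds.
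These are the compact complex manifolds which are bimeromorphic to projective ones, or equivalently the smooth proper algebraic spaces over $\C$.

\begin{theorem}\label{thm:main}
In every dimension, a rational linear combination of Chern numbers is bounded on Moishezon manifolds if and only if it is a linear combination of the $\chi^p$ and the Pontryagin numbers.
Every other combination is unbounded on the Moishezon structures of some simply connected closed manifold.
\end{theorem}

The space of bounded combinations therefore has dimension $(n+1)/2$ if the complex dimension $n$ is odd, and $p(n/2)+n/2$ if $n$ is even.
The same answer follows for all larger classes on which the Fr\"olicher spectral sequence degenerates, such as Fujiki's class $\mathcal C$ and the class of $\partial\bar\partial$-manifolds.
The three-dimensional case reads as follows.

\begin{theorem}\label{thm:three}
There is a simply connected closed $6$-manifold with an infinite sequence of pairwise bimeromorphic Moishezon structures on which $c_1^3$ tends to infinity.
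\end{theorem}

Together with LeBrun's examples, our constructions also answer the questions from \cite{ST16} mentioned above.

\begin{theorem}\label{thm:complex}
In every dimension, a rational linear combination of Chern numbers is bounded on compact complex manifolds if and only if it is a linear combination of the Euler number and the Pontryagin numbers.
\end{theorem}

So on complex manifolds, a linear combination of Chern numbers is either an oriented diffeomorphism invariant or unbounded.
For genera we obtain:

\begin{corollary}\label{cor:genera}
A genus with values in an integral $\Q$-algebra takes finitely many values on the Moishezon structures of each closed manifold if and only if it factors through the $\chi_y$-genus or through the oriented bordism ring.
In particular, a specialization of $\psi$ has this property if and only if it factors through $\chi_y$ or through Ochanine's elliptic genus.
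\end{corollary}

The bordism classes of the examples in \cite{ST16} vary by multiples of $[\CP^1]$.
Our task is to make them vary by a ring generator in every odd dimension $n\geq3$.
The idea of keeping the topology fixed while a line bundle or a cycle moves relative to the canonical class is taken from \cite{ST16}.
What we add is a way of hiding a cohomology class from the topology, although the Chern numbers depend on it.
This is done with small resolutions whose exceptional curves are homologous to zero, as in Hironaka's classical examples \cite[Appendix B]{Har}.
Our manifolds are therefore not K\"ahler, and we do not settle Kotschick's question in its original form, for projective varieties.
Theorem \ref{thm:three} does show that a proof of the conjecture for threefolds has to use more than Hodge theory and the existence of a projective model.
\medskip

\paragraph{\textbf{Outline}}
Section \ref{sec:prelim} translates the problem into the determination of an ideal in the complex bordism ring.
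Theorem \ref{thm:three} is proved in section \ref{sec:three}.
In section \ref{sec:four} we construct a fourfold with a circle action whose equivariant cohomology has an unexpected symmetry, and in section \ref{sec:twist} we use it to treat all odd dimensions $n\geq5$.
The remaining statements are proved in section \ref{sec:proofs}.
\medskip

\paragraph{\textbf{Conventions}}
Complex manifolds are compact and connected, and their dimension is the complex one.
Cohomology has rational coefficients unless stated otherwise, and pullbacks are often suppressed.
The projectivization $\mathbb P(E)$ parametrizes lines in $E$.

\section{The ideal of unbounded directions}\label{sec:prelim}

\subsection{The rational complex bordism ring}
We write $\Omega=\Omega^U_\ast\otimes\Q$ and grade this ring by complex dimension.
The linear combinations of Chern numbers in dimension $n$ form the dual space of $\Omega_n$.

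The identity of $\Omega$ is a genus.
Let $Q(x)=1+b_1x+b_2x^2+\cdots$, with $b_m\in\Omega_m$, be its characteristic power series, and put $h(x)=Q(x)/x$.
Denoting the associated multiplicative characteristic class by $Q$ as well, we have
\[
[X]=\int_XQ(TX)\qquad\text{and}\qquad\Omega=\Q[b_1,b_2,\ldots]\ ,
\]
see \cite{HBJ}.
We call an element of $\Omega_m$ a \emph{generator} if it is a nonzero multiple of $b_m$ modulo decomposable elements.
Any sequence consisting of one generator in each degree generates $\Omega$ freely.

\begin{definition}
Let $\U_n\subseteq\Omega_n$ be the common kernel of all linear combinations of Chern numbers which are bounded on simply connected Moishezon manifolds, and let $\U=\bigoplus_n\U_n$.
\end{definition}

If a linear form $\ell$ is bounded on these manifolds, then so is $X\mapsto\ell(X\times\CP^k)$.
Since the projective spaces generate $\Omega$, it follows that $\U$ is an ideal.

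Moishezon manifolds satisfy the $\partial\bar\partial$-lemma.
Hence they are formal and their Hodge numbers are bounded by their Betti numbers \cite[Sections 5 and 6]{DGMS}.
In particular the $\chi^p$ are bounded on them, and $\U\subseteq\ker(\chi_y)$.

\subsection{Diffeomorphism types up to finite ambiguity}
We use the following theorem of D.~Sullivan \cite{Sul}, see also \cite[Theorem 2.2]{KT}.

\begin{theorem}\label{thm:sullivan}
The diffeomorphism type of a simply connected, formal, closed manifold of real dimension at least $5$ is determined up to finitely many possibilities by its integral cohomology ring together with its rational Pontryagin classes.
\end{theorem}

\begin{lemma}\label{lem:crit}
Let $X_t$ be simply connected Moishezon manifolds of dimension $n\geq3$, indexed by an infinite set of integers $t$. Suppose that
\begin{enumerate}
\item the order of the torsion subgroup of $H^\ast(X_t;\Z)$ is bounded;
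\item the rings $H^\ast(X_t;\Z)/\mathrm{torsion}$, together with the Pontryagin classes, fall into finitely many isomorphism classes.
\end{enumerate}
Then infinitely many $X_t$ are diffeomorphic to each other.
If moreover $[X_t]=\beta+t\gamma$ for fixed $\beta,\gamma\in\Omega_n$, then $\gamma\in\U$.
\end{lemma}

\begin{proof}
There are finitely many possibilities for the graded group $H^\ast(X_t;\Z)$.
A multiplication table which is given modulo torsion has only finitely many lifts to this group.
So Theorem \ref{thm:sullivan} gives the first assertion.
A bounded linear form $\ell$ then takes finitely many values on infinitely many of the classes $\beta+t\gamma$, whence $\ell(\gamma)=0$.
\end{proof}

\section{Threefolds with unbounded $c_1^3$}\label{sec:three}

When a smooth curve in a threefold is blown up, the topology of the result records both the degree of the normal bundle and the genus.
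By adjunction it then records the canonical degree of the curve.
For a nodal curve, the arithmetic genus enters the adjunction formula, while only the geometric genus is recorded.
We first construct a threefold $W$ in which this can be exploited.

\subsection{A symmetrized fiber product}
Let $C'\subset\CP^2$ be an irreducible quartic with three nodes $q_1,q_2,q_3$.
Choose a smooth quartic meeting $C'$ transversally in $16$ points.
Blowing up these points yields a fibration $\tau:S_0\to\CP^1$ in curves of genus $3$, and we fix a section $\sigma$.

A general involution of $\CP^1$ maps no critical value of $\tau$ to a critical value.
We choose the coordinate on $\CP^1$ so that this involution is $\tau\mapsto-\tau$ and $C'$ lies over $-1$.
Then $0$, $\infty$ and $1$ are regular values.
Let $S\to S_0$ be the blow-up of a point which lies over $1$ and not on $\sigma$.
The exceptional curve $\Gamma$ meets the other component of its fiber in a single point $q_0$.

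In the manner of C.~Schoen's fiber products of elliptic surfaces \cite{Schoen}, consider
\[
V=\{(a,b)\in S\times S\mid\tau(a)=-\tau(b)\}\ .
\]
A point $(a,b)$ is singular on $V$ precisely if $a$ and $b$ are both critical points of $\tau$.
So the singularities are the six points $(q_0,q_i)$ and $(q_i,q_0)$, and they are ordinary double points $x_1x_2+x_3x_4=0$.
The involution $\iota(a,b)=(b,a)$ permutes them freely.
We may thus choose an analytic small resolution $\tilde V\to V$ to which $\iota$ lifts.

The fixed locus of $\iota$ consists of two smooth curves, the diagonals over $\tau=0$ and $\tau=\infty$.
After blowing these up, $\iota$ acts as a reflection along the exceptional divisors.
The quotient $W$ by this action is a smooth Moishezon threefold.

\begin{lemma}\label{lem:pi1}
The manifold $W$ is simply connected.
\end{lemma}

\begin{proof}
The map $\tilde V\to\CP^1$, $(a,b)\mapsto\tau(a)$, has a section.
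Hence $\pi_1(\tilde V)$ is a quotient of the fundamental group of a general fiber $C_\tau\times C_{-\tau}$.
The first factor is contained in the simply connected surface $\{(a,\sigma(-\tau(a)))\}\cong S$, which avoids the nodes of $V$.
The same applies to the second factor, so $\tilde V$ is simply connected.
Blowing up does not change this, and neither does taking the quotient by an involution with a fixed point.
\end{proof}

We need two surfaces and two curve classes on $W$.
Let $F\subset W$ be the image of a general fiber $C_\tau\times C_{-\tau}$.
The pullback of $\Gamma$ under the first projection is the Cartier divisor $\Gamma\times C'$ on $V$.
It is disjoint from its image under $\iota$, and we let $D\subset W$ be the corresponding divisor.

Let $\mu\in H_2(W)$ be the class of a general fiber of the first projection $V\to S$.
This is also the class of $\{a\}\times C'$ for general $a\in\Gamma$.
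Let $\lambda\in H_2(W)$ be the class of $\Gamma\times\{b\}$ for general $b\in C'$.
We regard $\lambda$ and $\mu$ as linear forms on $H^2(W)$.
Since $\Gamma$ is a $(-1)$-curve and the fibers have genus $3$, we have
\begin{equation}\label{eq:numbers}
\mu(D)=\mu(F)=\lambda(F)=0\ ,\quad\lambda(D)=-1\ ,\quad\mu(K_W)=4\ ,\quad\lambda(K_W)=-1\ .
\end{equation}

\begin{lemma}\label{lem:forms}
For all $x\in H^2(W)$ we have
\[
x^2\cdot F=2\mu(x)^2\qquad\text{and}\qquad x^2\cdot D=2\lambda(x)\mu(x)\ .
\]
Moreover, $p_1(W)\cdot F=p_1(W)\cdot D=0$.
\end{lemma}

\begin{proof}
As $\iota$ exchanges the two projections of $V$, the class $x$ has degree $\mu(x)$ on both factors of $F=C_\tau\times C_{-\tau}$.
We claim that its K\"unneth component in $H^1\otimes H^1$ vanishes.

Let $\mathbb L=R^1\tau_\ast\Q$ on the set of regular values of $S_0\to\CP^1$, and let $\mathbb L'$ be its pullback under $\tau\mapsto-\tau$.
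Over a Zariski open subset of $\CP^1$, the component in question is a morphism of local systems $(\mathbb L')^\vee\to\mathbb L$.
Around each point of $\CP^1$, at least one of $\mathbb L$ and $\mathbb L'$ has trivial monodromy.
The image of the morphism is therefore constant.
But $\mathbb L$ has no nonzero global section, by the invariant cycle theorem and because $H^1(S_0)=0$.
This proves the claim and the first formula.

Let $\CP^1\to C'$ be the normalization and let $q_i',q_i''$ be the preimages of $q_i$.
Near $(q_0,q_i)$, the divisor $\Gamma\times C'=\{x_1=0\}$ is the union of the planes $x_1=x_3=0$ and $x_1=x_4=0$.
A small resolution blows up the origin in one of these planes and leaves the other one unchanged.
With suitable labelling, the normalization of $D$ is thus the blow-up of $\Gamma\times\CP^1$ in the three points $(q_0,q_i')$.
Its exceptional curves map onto the exceptional curves $\epsilon_i$ of the small resolution.

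The strict transform of $\Gamma\times\{q_i'\}$ and the curve $\Gamma\times\{q_i''\}$ have the same image in $W$.
Hence $\lambda-[\epsilon_i]=\lambda$, that is, $\epsilon_i$ is homologous to zero.
It follows that on the normalization of $D$, the class $x$ is pulled back from $\Gamma\times\CP^1$, where it has degrees $\lambda(x)$ and $\mu(x)$.
This gives the second formula.

The surface $F$ is a product of curves with trivial normal bundle, so $p_1(W)\cdot F=0$.
The number $p_1(W)\cdot D$ can be computed on $\tilde V$.
Away from the exceptional curves, $T\tilde V$ is stably equivalent to the pullback of $T(S\times S)-\OO(V)$.
So the first Pontryagin classes of the two differ by a combination of exceptional curves, and these have intersection number zero with $D$.
Finally, $p_1(S\times S)$ and $c_1(\OO(V))$ both vanish on $\Gamma\times C'$.
\end{proof}

\begin{proposition}\label{prop:Wsym}
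For each even integer $s$ there is an automorphism $g_s$ of $H^2(W;\Z)$ which preserves the cubic form and the linear form $p_1(W)$, and which satisfies
\[
\mu\circ g_s=\mu\qquad\text{and}\qquad\lambda\circ g_s=\lambda-s\mu\ .
\]
\end{proposition}

\begin{proof}
Put $\partial x=\mu(x)D-\lambda(x)F$.
By Lemma \ref{lem:forms} we have $x^2\cdot\partial x=0$ and $p_1(W)\cdot\partial x=0$ for all $x$.
By (\ref{eq:numbers}) we have $\partial^3=0$, $\mu\circ\partial=0$ and $\lambda\circ\partial=-\mu$.
Hence $g_s=\exp(s\partial)$ has the required properties.
\end{proof}

\subsection{Blowing up nodal rational curves}

\begin{lemma}\label{lem:curves}
For each $t\geq1$ there is an irreducible rational curve $Z_t\subset W$ of class $3\lambda+t\mu$ whose singularities are $2t-2$ ordinary nodes.
Its normal bundle, as a local complete intersection, has degree $-3$.
\end{lemma}

\begin{proof}
In $\Gamma\times\CP^1$, take the union of $3$ curves $\Gamma\times\{b\}$ and $t$ curves $\{a\}\times\CP^1$.
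By Severi's theorem, its $3t$ nodes can be smoothed independently, see \cite{Tan}.
Smoothing $t+2$ nodes which form a spanning tree of the dual graph, and keeping the others, gives an irreducible rational curve with $2t-2$ nodes.

Move this curve by a general automorphism of the second factor.
Then it avoids the points $(q_0,q_i')$ and $(q_0,q_i'')$, and it contains no pair of points $(a,q_i')$, $(a,q_i'')$.
It is therefore mapped isomorphically onto a curve $Z_t\subset D$.
By adjunction and (\ref{eq:numbers}), the degree of the normal bundle of $Z_t$ in $W$ is
\[
2p_a(Z_t)-2-K_W\cdot Z_t=(4t-6)-(4t-3)=-3\ .\qedhere
\]
\end{proof}

The blow-up of $W$ along $Z_t$ has one ordinary double point over each node of $Z_t$.
Let $X_t$ be a small resolution, $\pi:X_t\to W$ the natural map and $E$ the pullback of the exceptional divisor.
Near a node, $\pi$ is the blow-up of one branch of $Z_t$, followed by the blow-up of the strict transform of the other.
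The manifold $X_t$ is Moishezon, and it is simply connected by Lemma \ref{lem:pi1}.

\begin{lemma}\label{lem:Xt}
There is an isomorphism of groups $H^\ast(X_t;\Z)\cong H^\ast(W;\Z)\oplus H^{\ast-2}(\CP^1;\Z)$, and $H^2(X_t;\Z)=H^2(W;\Z)\oplus\Z E$.
For $x\in H^2(W)$ and $k\in\Z$ we have
\begin{align}
(x-kE)^3&=x^3-3k^2\,(x\cdot Z_t)-3k^3\ ,\label{eq:cubic}\\
p_1(X_t)\cdot(x-kE)&=p_1(W)\cdot x-3\,(x\cdot Z_t)-3k\ .\label{eq:p1}
\end{align}
\end{lemma}

\begin{proof}
Let $\nu:\CP^1\to Z_t$ be the normalization.
The fiber of $\pi$ over a node consists of two rational curves $l$ and $l'$.
The fibers over the two branches specialize to $l$ and $l+l'$ respectively.
Hence $R^2\pi_\ast\Z\cong\nu_\ast\Z$, and $E$ is a generating section.
The other higher direct images vanish.
As $\pi^\ast$ is split injective, the Leray spectral sequence gives the first assertions.

For the blow-up of a local complete intersection curve with normal bundle $N$, one has $x^2E=0$, $xE^2=-x\cdot Z_t$ and $E^3=-\deg N$.
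Together with Lemma \ref{lem:curves}, this proves (\ref{eq:cubic}).

The class $\pi_\ast p_1(X_t)-p_1(W)$ is a multiple of $[Z_t]$.
The multiple can be computed along the smooth part of $Z_t$, where the usual blow-up formula shows that it is $-3$.
This proves (\ref{eq:p1}) for $k=0$.
Now $c_1(X_t)=c_1(W)-E$, and $c_1^3-c_1p_1=48\chi(\OO)$ is a bimeromorphic invariant.
Comparing its values on $X_t$ and $W$ by means of (\ref{eq:cubic}) yields $p_1(X_t)\cdot E=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $t\equiv1\pmod 6$ and put $s=(1-t)/3$.
By Proposition \ref{prop:Wsym},
\[
g_s(x)\cdot Z_1=3\lambda(x)+(1-3s)\mu(x)=x\cdot Z_t\ .
\]
By Lemma \ref{lem:Xt}, the map $x-kE\mapsto g_s(x)-kE$ is therefore an isomorphism from $H^2(X_t;\Z)$ to $H^2(X_1;\Z)$ which respects the cubic forms and the first Pontryagin classes.
The torsion and the third Betti number of $X_t$ do not depend on $t$.
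Modulo torsion, the cohomology ring of a simply connected closed $6$-manifold is determined by $b_3$ and the cubic form.
So Lemma \ref{lem:crit} shows that infinitely many $X_t$ are diffeomorphic.
On the other hand, (\ref{eq:numbers}) and (\ref{eq:cubic}) give
\[
c_1^3(X_t)=c_1^3(W)+12t-12\ .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:gamma3}
The ideal $\U$ contains a generator $\gamma_3$ of degree $3$, with Chern numbers $c_1^3=12$ and $c_1c_2=c_3=0$.
\end{corollary}

\begin{proof}
The numbers $c_1c_2=24\chi(\OO)$ and $c_3$ of $X_t$ do not depend on $t$.
So $[X_t]=\beta+t\gamma_3$, and $\gamma_3\in\U$ by Lemma \ref{lem:crit}.
It is a generator because its Thom--Milnor number $c_1^3-3c_1c_2+3c_3$ is nonzero.
\end{proof}

\section{A circle action with a hidden symmetry}\label{sec:four}

The notation of this section is independent of that of the previous one.

\subsection{A small resolution of a quadric bundle}
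Let $C\subset\CP^2$ be a smooth conic, and let $S$ be the blow-up of $\CP^2$ in two points outside $C$.
Denote the class of a line by $H$ and the exceptional curves by $E_1$ and $E_2$.
We put
\[
M=\OO(H+E_1)\ ,\qquad e=c_1(M)\ ,\qquad v=[E_2]\ ,
\]
so that $e^2=e\cdot v=0$ and $v^2=-1$.
Let $s$ be a section of $M^2$ with divisor $C+2E_1$, and consider the quadric surface bundle
\[
Y_0=\{xy=z^2-sw^2\}\subset\mathbb P(\OO\oplus\OO\oplus\OO\oplus M^{-1})
\]
over $S$.
The group $\C^\ast$ acts on it with weights $(1,-1,0,0)$ on the coordinates $(x,y,z,w)$.

The singular locus of $Y_0$ is the curve $x=y=z=0$ over $E_1$.
On a small analytic neighborhood of $E_1$ we may write $s=c^2$, and there $Y_0$ has the equation $xy=(z-cw)(z+cw)$.
Blowing up the ideal $(x,z-cw)$ over this neighborhood changes nothing outside the singular curve.
It produces a $\C^\ast$-equivariant small resolution $Y\to Y_0$.
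This is a Moishezon fourfold, and we write $f:Y\to S$ for the projection.

Let $T\subset\C^\ast$ be the circle, $H^\ast(BT)=\Q[u]$, and let $\zeta\in H^2_T(Y)$ be the equivariant first Chern class of $\OO(1)$.
Let $\pi:\tilde S\to S$ be the double cover branched along $C$.
This is a smooth quadric blown up in four points.
Over $E_1$ it has two disjoint curves $E'$ and $E''$.

\begin{lemma}\label{lem:fixed}
The fixed locus $Y^T$ has three components.
Their equivariant normal Chern roots and the restrictions of $\zeta$ are as follows, where $n_+=e-[E']$ and $n_-=e-[E'']$:
\[
\begin{array}{c|c|c}
\text{component}&\text{normal Chern roots}&\zeta\\ \hline
S&-u\ ,\ \ -u-e&-u\\
S&u\ ,\ \ u-e&u\\
\tilde S&u+n_+\ ,\ \ -u+n_-&e
\end{array}
\]
\end{lemma}

\begin{proof}
The first two components are the sections $y=z=w=0$ and $x=z=w=0$.
Their normal coordinates are $z/x,w/x$ and $z/y,w/y$.
The remaining fixed points of $Y_0$ satisfy $x=y=0$ and $z^2=sw^2$.
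There $w\neq0$, so $\zeta=e$, and we set $w=1$.
Away from $E_1$, the coordinates $x$ and $y$ identify both normal line bundles with $M$.

Near $E_1$, the blow-up has two charts.
In the first one, $x=(z-c)x'$ and $x'y=z+c$.
The fixed locus is $x'=y=0$, which is the sheet $z=-c$.
In the second one, $z-c=xy'$ and $y=(z+c)y'$.
The fixed locus is $x=y'=0$, which is the sheet $z=c$.
So the two sheets become disjoint, and the third component is $\tilde S$.

The relation $x=(z-c)x'$ shows that the map from the normal line bundle of weight $1$ to $M$ has a simple zero along the curve $E'$ over $E_1$ in the first sheet, and no other zero.
In the same way, the map from the normal line bundle of weight $-1$ to $M$ has divisor $E''$.
\end{proof}

Each exceptional curve of $Y\to Y_0$ is an orbit closure with both ends on the same fixed component $\tilde S$.
By localization, every class in $H^2_T(Y)$ has degree zero on it.
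This cannot happen on a K\"ahler manifold.

\subsection{The equivariant cohomology ring}
The endomorphism $\partial b=(b\cdot e)v-(b\cdot v)e$ of $H^2(S)$ is skew-adjoint and satisfies $\partial^3=0$.
So the Eichler transvections $g_t=\exp(t\partial)$ are isometries, and
\[
g_t(e)=e\ ,\qquad g_t(v)=v+te\ .
\]
There is an orthogonal decomposition $H^2(\tilde S)=H^2(S)\oplus H^-$, where $H^-=\ker(\pi_\ast)$ has dimension $3$.
Letting $g_t$ act trivially on $H^0$, $H^4$, $H^-$ and $u$, we obtain automorphisms $g_t$ of the ring
\[
H^\ast_T(Y^T)=H^\ast(S)[u]\oplus H^\ast(S)[u]\oplus H^\ast(\tilde S)[u]\ .
\]

\begin{proposition}\label{prop:Ysym}
The ring $A=H_T^\ast(Y)$ is a free $\Q[u]$-module and embeds in $H^\ast_T(Y^T)$.
The automorphisms $g_t$ preserve $A$ and fix the equivariant Pontryagin classes of $Y$.
\end{proposition}

\begin{proof}
The blow-up $\hat Y$ of $Y_0$ along its singular curve is a smooth projective $\C^\ast$-variety, so $H^\ast_T(\hat Y)$ is free over $\Q[u]$.
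There is an equivariant map $\hat Y\to Y$ of degree one.
Hence $A$ is a submodule of $H^\ast_T(\hat Y)$, and is free.
By the localization theorem \cite{AB}, it embeds in $H^\ast_T(Y^T)$ and has rank $5+5+8=18$.

We have $f_\ast1=f_\ast\zeta=0$ and $f_\ast\zeta^2=2$.
So the matrix $(f_\ast\zeta^{i+j})_{0\leq i,j\leq2}$ is invertible over $H^\ast(S)[u]$, and
\[
A=\bigoplus_{j=0}^2H^\ast(S)[u]\cdot\zeta^j\ \oplus\ K\ ,\qquad K=\{a\in A\mid f_\ast(a\zeta^j)=0\text{ for }j=0,1,2\}\ .
\]
The submodule $K$ has rank $18-15=3$.
By Lemma \ref{lem:fixed}, $g_t$ fixes $\zeta$, and so it preserves the first three summands.

Let $i:\tilde S\to Y$ be the inclusion and $a\in H^-$.
Then $f_\ast(\zeta^j\cdot i_\ast a)=e^j\cdot\pi_\ast a=0$, so that $i_\ast a\in K$.
This class vanishes on the first two fixed components.
On $\tilde S$ it restricts to
\[
a(u+n_+)(-u+n_-)=-u^2a+u\,a(n_--n_+)\in H^-u^2\oplus H^4(\tilde S)u\ .
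\]
Therefore $i_\ast H^-$ spans a submodule of $K$ of rank $3$ on which $g_t$ is the identity.
Since $H^\ast_T(Y^T)$ has no $\Q[u]$-torsion, $g_t$ is the identity on all of $K$.
Thus $g_t$ preserves $A$.

On the first two fixed components, the total equivariant Pontryagin class is a polynomial in $u$, $e$ and $p_1(S)$, all of which are fixed by $g_t$.
On $\tilde S$ it equals
\[
\bigl(1+p_1(\tilde S)\bigr)\bigl(1+(u+n_+)^2\bigr)\bigl(1+(u-n_-)^2\bigr)\ .
\]
Its component in $H^2(\tilde S)[u]$ is $2u(1+u^2)(n_+-n_-)$.
This is fixed because $n_+-n_-=[E'']-[E']$ lies in $H^-$.
\end{proof}

The equivariant Chern classes of $Y$, in contrast, involve the sum $n_++n_-=2e-[E_1]$, which is moved by $g_t$.

\section{Unbounded generators in odd dimensions}\label{sec:twist}

\begin{proposition}\label{prop:gamman}
For every odd $n\geq5$, the ideal $\U$ contains a generator $\gamma_n$ of degree $n$.
\end{proposition}

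\begin{proof}
Put $k=n-4$ and $B=S\times\CP^k$, and let $\omega$ be the hyperplane class of $\CP^k$.
For $t\in\Z$, let $\Lambda_t$ be the holomorphic line bundle on $B$ with
\[
c_1(\Lambda_t)=\omega+v+te=\omega+g_t(v)\ .
\]
We use it to twist the $\C^\ast$-manifold $Y\times\CP^k$ over $B$.
That is, we let $X_t$ be the quotient of $(\Lambda_t\setminus0)\times_B(Y\times\CP^k)$ by the free antidiagonal action of $\C^\ast$.
Explicitly, $X_t$ is a small resolution of
\[
\{xy=z^2-sw^2\}\subset\mathbb P(\Lambda_t\oplus\Lambda_t^{-1}\oplus\OO\oplus M^{-1})\ .
\]
It is a Moishezon manifold of dimension $n$.
It is simply connected, because the dense Zariski open subset $x\neq0$ is a vector bundle over $B$.

Let $Y_T$ be the Borel construction and $P=Y_T\times\CP^k$.
Then $X_t$ is the fiber product of $P\to B\times BT$ with the graph $B\to B\times BT$ of a classifying map of $\Lambda_t$.
On finite-dimensional approximations of $BT$ these two maps are transversal, since $T$ acts trivially on $B$.
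The resulting map $\rho:X_t\to P$ has the following properties.
\begin{enumerate}
\item[(a)] Up to homotopy, $\rho$ is the circle bundle with Euler class $\pm\varepsilon_t$, where $\varepsilon_t=u-c_1(\Lambda_t)$.
\item[(b)] As a stable complex bundle, $TX_t$ is the pullback of the equivariant tangent bundle of $Y\times\CP^k$.
Indeed, on $(\Lambda_t\setminus0)\times_B(Y\times\CP^k)$ both differ from the tangent bundle by an equivariantly trivial line bundle.
\item[(c)] For $a\in H^\ast(P)$, the number $\int_{X_t}\rho^\ast a$ is obtained by substituting $u=c_1(\Lambda_t)$ in $f_\ast a\in H^\ast(B)[u]$ and integrating over $B$.
\end{enumerate}

\begin{claim}\label{claim:top}
For some integer $N>0$, the manifolds $X_t$ with $t\in N\Z$ satisfy conditions (1) and (2) of Lemma \ref{lem:crit}.
\end{claim}

\begin{proof}
Extend $g_t$ to $H^\ast(P)=A[\omega]/(\omega^{k+1})$ by fixing $\omega$.
Then $g_t(\varepsilon_0)=\varepsilon_t$.
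The class $\varepsilon_t$ differs from the non-zero-divisor $u$ by a nilpotent element, so it is not a zero divisor.
By (a) and the Gysin sequence, $H^\ast(X_t)=H^\ast(P)/(\varepsilon_t)$.
Hence $g_t$ induces a ring isomorphism $H^\ast(X_0)\to H^\ast(X_t)$.
By (b) and Proposition \ref{prop:Ysym}, it respects the Pontryagin classes.

It remains to control the integral structure.
Let $L^j\subset H^j(P)$ be the image of the finitely generated group $H^j(P;\Z)$.
The $g_t$ form a one-parameter group which depends polynomially on $t$.
So there is an $N>0$ with $g_t(L^j)=L^j$ for all $t\in N\Z$ and all $j\leq2n$.
For these $t$ and $j$ we have
\begin{equation}\label{eq:lattice}
L^j/\varepsilon_tL^{j-2}\cong L^j/\varepsilon_0L^{j-2}\ .
\end{equation}
By the integral Gysin sequence, $H^j(P;\Z)/\varepsilon_tH^{j-2}(P;\Z)$ is a subgroup of $H^j(X_t;\Z)$.
The quotient embeds in the torsion subgroup of $H^{j-1}(P;\Z)$, so the index is bounded.
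This subgroup surjects onto (\ref{eq:lattice}), with kernel of order at most that of the torsion subgroup of $H^j(P;\Z)$.
Hence the torsion of $H^\ast(X_t;\Z)$ is bounded.

Moreover, when transported to $H^j(X_0)$ by $g_t^{-1}$, the integral lattice of $X_t$ contains the image of $L^j$ with bounded index.
There are only finitely many such lattices, which proves the Claim.
\end{proof}

\begin{claim}\label{claim:class}
We have $[X_t]=[X_0]+t\gamma_n$, where $\gamma_n\equiv-2n(n-3)\,b_n$ modulo decomposable elements.
\end{claim}

\begin{proof}
Since $(v+te)^2=v^2$ and $(v+te)^3=0$ in $H^\ast(S)$, we have
\[
c_1(\Lambda_t)^j-c_1(\Lambda_0)^j=t\cdot j\,\omega^{j-1}e\ .
\]
By (b) and (c), this gives $[X_t]=[X_0]+t\gamma_n$ with
\begin{equation}\label{eq:gamma}
\gamma_n=\int_{\CP^k}Q(T\CP^k)\cdot\Phi'(\omega)\ ,
\end{equation}
where $\Phi$ is the equivariant integral
\[
\Phi(u)=\int_Ye\cdot Q(TY)=\sum_{m\geq3}\theta_m\,u^{m-3}\ ,\qquad\theta_m\in\Omega_m\ .
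\]

We compute $\Phi$ by localization \cite{AB}.
A fixed component $Z$ with normal Chern roots $\nu_1,\nu_2$ contributes $\int_Ze\cdot Q(TZ)h(\nu_1)h(\nu_2)$.
On $S$ we have $e^2=0$ and $e\cdot c_1(S)=4$.
On $\tilde S$, where $c_1(\tilde S)=\pi^\ast(c_1(S)-H)$, we have $e\cdot c_1(\tilde S)=6$ and $e\cdot n_+=e\cdot n_-=1$.
Thus Lemma \ref{lem:fixed} yields
\[
\Phi(u)=4b_1\bigl(h(u)^2+h(-u)^2\bigr)+6b_1h(u)h(-u)+h'(u)h(-u)+h(u)h'(-u)\ .
\]

The first two summands contribute only decomposable elements to $\theta_n$.
Recall that $h(u)=u^{-1}+\sum_{m\geq1}b_mu^{m-1}$.
As $n$ is odd, the term of $h'(u)h(-u)$ which is a rational multiple of $b_n$ equals
\[
-u^{-2}\cdot b_nu^{n-1}+(n-1)b_nu^{n-2}\cdot(-u^{-1})=-n\,b_nu^{n-3}\ .
\]
The last summand contributes the same term, so $\theta_n\equiv-2n\,b_n$.
Finally, (\ref{eq:gamma}) shows $\gamma_n\equiv(n-3)\theta_n$ modulo decomposable elements.
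\end{proof}

By Lemma \ref{lem:crit} and the two Claims, $\gamma_n$ is a generator which lies in $\U$.
\end{proof}

\section{The bounded linear combinations}\label{sec:proofs}

For even $n\geq4$, let $\alpha_n$ be the class of $\mathbb P(L\oplus\OO^{n-2})$, where $L$ is an ample line bundle on an abelian surface.
It is a generator by \cite[Lemma 2.3]{Sch}, and $\chi_y(\alpha_n)=0$ by the multiplicativity of $\chi_y$ in projective bundles.
Schreieder and Tasin \cite[Sections 4 and 6]{ST16} constructed a sequence of diffeomorphic, simply connected projective manifolds whose bordism classes are $\beta+r_q\,[\CP^1]\alpha_n$, with $\beta$ fixed and $r_q\in\Q$ unbounded.
In our notation this says
\begin{equation}\label{eq:ST}
[\CP^1]\cdot\alpha_n\in\U\qquad\text{for all even }n\geq4\ .
\end{equation}

We complete these classes to a sequence of generators by putting
\[
\alpha_1=[\CP^1]\ ,\qquad\alpha_2=4[\CP^2]-3[\CP^1]^2\ ,\qquad\alpha_n=\gamma_n\ \text{ for odd }n\geq3\ .
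\]
Then $\alpha_2$ has Euler number zero, and $\chi_y(\alpha_n)=0$ for all $n\geq3$, because $\U\subseteq\ker(\chi_y)$.

Let $\mathcal I_\chi$, $\mathcal I_e$ and $\mathcal I_{SO}$ be the graded ideals of $\Omega$ on which all $\chi^p$, the Euler number and all Pontryagin numbers vanish, respectively.
The corresponding quotients of $\Omega$ are polynomial rings.
The first has generators in degrees $1$ and $2$, the secon has one generator in degree $1$, and the third has one in each even degree, see \cite{HBJ,Sch}.
Therefore
\[
\mathcal I_\chi=\langle\alpha_3,\alpha_4,\alpha_5,\ldots\rangle\ ,\qquad
\mathcal I_e=\langle\alpha_2,\alpha_3,\alpha_4,\ldots\rangle\ ,\qquad
\mathcal I_{SO}=\langle\alpha_1,\alpha_3,\alpha_5,\ldots\rangle\ .
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $\chi^p$ and the Pontryagin numbers are bounded on Moishezon manifolds.
Their span is the annihilator of
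\[
\mathcal I_\chi\cap\mathcal I_{SO}=\langle\alpha_3,\alpha_5,\alpha_7,\ldots\rangle+\langle\alpha_1\alpha_4,\alpha_1\alpha_6,\ldots\rangle\ .
\]
By Corollary \ref{cor:gamma3}, Proposition \ref{prop:gamman} and (\ref{eq:ST}), this ideal is contained in $\U$.
So every combination which is bounded on simply connected Moishezon manifolds lies in that span, and $\U=\mathcal I_\chi\cap\mathcal I_{SO}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
The Euler number and the Pontryagin numbers are bounded on all complex manifolds.
Their span is the annihilator of
\[
\mathcal I_e\cap\mathcal I_{SO}=\U+\langle\alpha_1\alpha_2\rangle\ .
\]
Let $\U'$ be the common kernel of all combinations which are bounded on complex manifolds.
As in section \ref{sec:prelim}, it is an ideal, and it contains $\U$.

On LeBrun's complex structures \cite{LeB}, the number $c_1c_2$ is unbounded, while $c_1^3$ and $c_3$ are bounded.
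So $\U'$ contains the class in $\Omega_3$ with $c_1c_2=1$ and $c_1^3=c_3=0$.
Together with $\gamma_3$, this class spans the kernel of $c_3$.
Hence $\alpha_1\alpha_2\in\U'$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:genera}]
A genus $\varphi:\Omega\to R$ which factors through $\chi_y$ or through the oriented bordism ring has the stated finiteness property.
Conversely, suppose that $\varphi$ has this property.
Then its composition with any $\Q$-linear form on $R$ is bounded, so $\varphi$ vanishes on $\U\supseteq\mathcal I_\chi\cdot\mathcal I_{SO}$.
Since $\ker(\varphi)$ is a prime ideal, it contains $\mathcal I_\chi$ or $\mathcal I_{SO}$.

The genus $\psi$ has logarithm $\int_0^y(1+q_1t+q_2t^2+q_3t^3+q_4t^4)^{-1/2}\,dt$.
A specialization of it descends to the oriented bordism ring precisely if $q_1=q_3=0$, and then it factors through Ochanine's genus \cite[Section 8]{Sch}.
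\end{proof}

\begin{thebibliography}{DGMS}

\bibitem[AB]{AB} M.~F.~Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem[CT]{CT} P.~Cascini and L.~Tasin, \emph{On the Chern numbers of a smooth threefold}, arXiv:1412.1686.

\bibitem[DGMS]{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975), 245--274.

\bibitem[Har]{Har} R.~Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem[Hir]{Hir54} F.~Hirzebruch, \emph{Some problems on differentiable and complex manifolds}, Ann. of Math. \textbf{60} (1954), 213--236.

\bibitem[HBJ]{HBJ} F.~Hirzebruch, T.~Berger and R.~Jung, \emph{Manifolds and Modular Forms}, Vieweg, 1992.

\bibitem[Ko1]{Kot08} D.~Kotschick, \emph{Chern numbers and diffeomorphism types of projective varieties}, J. Topol. \textbf{1} (2008), 518--526.

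\bibitem[Ko2]{Kot12} D.~Kotschick, \emph{Topologically invariant Chern numbers of projective varieties}, Adv. Math. \textbf{229} (2012), 1300--1312.

\bibitem[KT]{KT} M.~Kreck and G.~Triantafillou, \emph{On the classification of manifolds up to finite ambiguity}, Canad. J. Math. \textbf{43} (1991), 356--370.

\bibitem[LeB]{LeB} C.~LeBrun, \emph{Topology versus Chern numbers for complex $3$-folds}, Pacific J. Math. \textbf{191} (1999), 123--131.

\bibitem[Sn]{Schoen} C.~Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. \textbf{197} (1988), 177--199.

\bibitem[Sch]{Sch} S.~Schreieder, \emph{Dualization invariance and a new complex elliptic genus}, arXiv:1109.5394.

\bibitem[ST1]{ST16} S.~Schreieder and L.~Tasin, \emph{Algebraic structures with unbounded Chern numbers}, J. Topol. \textbf{9} (2016), 849--860.

\bibitem[ST2]{ST19} S.~Schreieder and L.~Tasin, \emph{K\"ahler structures on spin $6$-manifolds}, arXiv:1606.09237.

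\bibitem[ST3]{ST20} S.~Schreieder and L.~Tasin, \emph{Chern numbers of uniruled threefolds}, arXiv:1906.01397.

\bibitem[Sul]{Sul} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES \textbf{47} (1977), 269--331.

\bibitem[Tan]{Tan} A.~Tannenbaum, \emph{Families of algebraic curves with nodes}, Compositio Math. \textbf{41} (1980), 107--126.

\end{thebibliography}

\end{document}
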